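\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Permutation groups all of whose $2$-adic symplectic lifts are open}
\author{Claude}
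\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard representation embeds $S_d$ in $\Sp_{2g}(\ff_2)$ for $d \geq 5$. Yelton proved that a closed subgroup of $\Sp_{2g}(\zz_2)$ surjecting onto $S_d$ has level at most $8$, and level $2$ when $d$ is even. We determine all subgroups $H \subseteq S_d$ such that every closed subgroup surjecting onto $H$ is open. They are the symmetric groups, the alternating groups of degree at least $7$, the projective linear groups $\PSL_m(q)$ with $m \geq 3$ and $q$ odd and their extensions, four small examples, and two families attached to the Fermat numbers. Outside the last two families and $\PSL_2(11)$, the level is at most $32$. In each of those two families it is unbounded. We also show that Yelton's level-$2$ conclusion holds for no group other than $S_d$ with $d$ even.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

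Let $\Omega$ be a set of $d \geq 4$ points. We identify $W = \ff_2^{\Omega}$ with the set of subsets of $\Omega$, and write $W_0$ for the subspace of subsets of even cardinality. The pairing $\langle A, B \rangle = \#(A \cap B) \bmod 2$ is alternating on $W_0$, and the quotient $\bar{V}$ of $W_0$ by its radical is a symplectic space of dimension $2g$, where $g = \lfloor (d - 1)/2 \rfloor$. We write $v_A \in \bar{V}$ for the image of $A \in W_0$, and $v_{xy}$ for $v_{\{x, y\}}$. The action of $S_d$ on $\bar{V}$ is the \textit{standard representation}, also called the \textit{heart}. It is faithful for $d \geq 5$, and we then regard $S_d$ as a subgroup of $\Sp(\bar{V})$.

Fix a free $\zz_2$-module $V$ with a perfect alternating form whose reduction modulo $2$ is $\bar{V}$. Let $\Gamma(2^n) \lhd \Sp(V)$ be the kernel of reduction modulo $2^n$. A \textit{lift} of a subgroup $H \subseteq \Sp(\bar{V})$ is a closed subgroup $G \subseteq \Sp(V)$ whose image modulo $2$ is $H$. We put
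$$n(H) = \inf\{n \geq 1 \ | \ \text{every lift of } H \text{ contains } \Gamma(2^n)\} \in \zz \cup \{\infty\}.$$
If $H \subseteq H'$, then each lift of $H'$ contains a lift of $H$, so $n(H') \leq n(H)$.

Yelton \cite[Theorem 1.1]{Y} proved that $n(S_d) = 1$ for even $d \geq 6$ and that $n(S_d) \leq 3$ for odd $d \geq 5$. He asked in \cite[Remark 1.3(b)]{Y} whether $S_d$ can be replaced by $A_d$. We consider the same question for an arbitrary permutation group.

\subsection{Main result} \label{sec1.1}

If $d$ is even and $H$ fixes a point, then deleting that point does not change the $H$-module $\bar{V}$. So nothing is lost by excluding this case.

\begin{thm} \label{thm main}
Let $d \geq 5$ and $H \subseteq S_d$. If $d$ is even, assume that $H$ has no fixed point.

a) Every lift of $H$ is open in $\Sp(V)$ if and only if $n(H) < \infty$, and this happens if and only if one of the following holds.
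\begin{enumerate}
\item[(i)] $H = S_d$, or $H = A_d$ with $d \geq 7$.
\item[(ii)] $H = M_{11}$ with $d \in \{11, 12\}$, or $H = M_{12}$ with $d = 12$.
\item[(iii)] $\PSL_m(q) \subseteq H \subseteq \PGamL_m(q)$ and $\Omega = \mathbb{P}^{m - 1}(\ff_q)$, with $m \geq 3$ and $q$ odd.
\item[(iv)] $H = \PSL_2(11)$ and $d = 11$.
\item[(v)] $H$ is doubly transitive with socle $\SL_2(q)$, where $d = q + 1$ and $q \geq 16$, or with socle $\PSU_3(q)$, where $d = q^3 + 1$ and $q \geq 4$; and $q = 2^k$ with $k$ a power of $2$.
\end{enumerate}

b) Every lift of $H$ contains $\Gamma(8)$ in cases (i) and (ii), and contains $\Gamma(32)$ in case (iii). In case (v) we have $n(H) > k/3$.

c) We have $n(H) = 1$ if and only if $d$ is even and $H = S_d$.
\end{thm}

Parts (a) and (c) give the exact hypotheses under which the openness assertion and the level-$2$ assertion of Yelton's theorem hold. Part (b) shows that the level is bounded by an absolute constant outside case (v), and by no absolute constant within it.

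The closest earlier work besides \cite{Y} is that of Zarhin \cite[Theorem 2.4]{Z1}. For $d \geq 9$ he proved openness in cases (i), (ii) and (iii), excluding $\PSL_4(3)$. His theorem is stated for Galois images but its proof is group-theoretic, and it gives no level. It does not cover (iv) or (v), and has no converse. The case $H = \Sp(\bar{V})$ is treated in \cite{LSTX}, and groups $G$ assumed to contain a transvection are treated in \cite{BK}.

In \S\ref{sec5} we use Zarhin's device of reducing $G$-stable subalgebras modulo $2$. The condition which he calls very simplicity does not decide our question, however. It holds for $\SL_2(2^k)$ and $\PSU_3(2^k)$ for all $k \geq 2$ \cite[Theorem 5.7]{Z2}, while openness depends on $k$.

\begin{rmk}
For odd $d$, the lifts constructed in \cite[\S4.3]{Y} show that $n(H) \geq 3$. So for odd $d$ we have $n(H) = 3$ in cases (i) and (ii), and $3 \leq n(H) \leq 5$ in case (iii). We do not determine the exact value in case (iii), and we obtain no explicit upper bound in cases (iv) and (v). The classification of finite simple groups is needed only for the ``only if'' directions of (a) and (c).
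\end{rmk}

After the preliminaries of \S\ref{sec2}, we treat cases (i)--(iii) in \S\ref{sec3}. In \S\ref{sec4} we construct non-open lifts of all groups outside the list. Cases (iv) and (v) are the subject of \S\ref{sec5}, and part (c) is proved in \S\ref{sec6}.

\subsection{Application to abelian varieties} \label{sec1.2}

\begin{cor}
Let $K$ be a field of characteristic different from $2$, and let $f \in K[x]$ be separable of degree $d \geq 7$. Suppose that $\Gal(f)$ is one of the groups in (i)--(v). Then the image of Galois in $\Aut(T_2)$, where $T_2$ is the $2$-adic Tate module of the Jacobian of $y^2 = f(x)$, contains an open subgroup of $\Sp(T_2)$. It contains $\Gamma(8)$ in cases (i) and (ii), and $\Gamma(32)$ in case (iii).
\end{cor}

\begin{proof}
The module $T_2/2T_2$ is the standard representation of $\Gal(f)$, and Galois acts on $T_2$ by symplectic similitudes. The closed commutator subgroup of the image therefore lies in $\Sp(T_2)$ and contains a lift of the socle of $\Gal(f)$. That socle falls under the same case of Theorem \ref{thm main}.
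\end{proof}

For example, Bosman's polynomial of degree $17$ over $\qq$ with group $\SL_2(16)$ \cite{Bo} defines a curve of genus $8$ with open $2$-adic image.

\section{Preliminaries} \label{sec2}

\subsection{The congruence filtration}

For $a, b \in \bar{V}$, define endomorphisms of $\bar{V}$ by
$$T_a(u) = \langle u, a \rangle a, \qquad (a \wedge b)(u) = \langle u, a \rangle b + \langle u, b \rangle a.$$
The $T_a$ span the Lie algebra $\s = \mathfrak{sp}(\bar{V})$, and $X \mapsto 1 + 2^j X$ identifies $\s$ with $\Gamma(2^j)/\Gamma(2^{j + 1})$ for $j \geq 1$. As in \cite[\S2.2]{Y}, we use the subspace $N \cong \Lambda^2 \bar{V}$ spanned by the $a \wedge b$, and the kernel $N_0 \subset N$ of $a \wedge b \mapsto \langle a, b \rangle$. The map $T_a \mapsto a$ induces an isomorphism $\s/N \cong \bar{V}$. The formula $[X, a \wedge b] = Xa \wedge b + a \wedge Xb$ shows that $[\s, N] \subseteq N_0$.

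For distinct points $x, y, z$, put $\Delta_{xyz} = T_{v_{xy}} + T_{v_{xz}} + T_{v_{yz}} = v_{xy} \wedge v_{xz}$. These elements span $N$ and lie outside $N_0$. Hence $N_0$ is spanned by the sums of two of them, and so by the elements
\begin{equation} \label{eq square}
\Delta_{xyz} + \Delta_{xyw} = v_{xy} \wedge v_{zw} \qquad (x, y, z, w \text{ distinct}).
\end{equation}

Given a lift $G$ of $H$, let $L_j \subseteq \s$ be the image of $G \cap \Gamma(2^j)$. It is an $H$-submodule.

\begin{lemma} \label{lemma filtration}
a) We have $[L_i, L_j] \subseteq L_{i + j}$, and $L_j \subseteq L_{j + 1}$ for $j \geq 2$.

b) If $L_j = \s$ for some $j \geq 1$, then $G \supseteq \Gamma(2^j)$.

c) Every lift of $H$ is open if and only if $n(H) < \infty$.
\end{lemma}

\begin{proof}
Part (a) follows by taking commutators and squares, and part (b) is \cite[Lemma 2.3]{Y}. For (c), suppose that $n(H) = \infty$. For $j \geq 2$, consider the finite set of images modulo $2^{j + 1}$ of lifts with $L_j \neq \s$. These sets are nonempty by (b) and form an inverse system by (a). An element of the inverse limit is a lift with $L_j \neq \s$ for all $j \geq 2$, and such a lift is not open. The converse is clear.
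\end{proof}

\subsection{Graphs and braids} \label{sec2.2}

Let $\PP$ be the $\ff_2$-space of graphs on $\Omega$, with the edges as a basis. We identify a graph $X$ with the symmetric matrix whose off-diagonal entries $X_{xy}$ record its edges and whose diagonal entries are its degrees modulo $2$. This matrix acts on $\bar{V}$, an edge $\{x, y\}$ acting as $T_{v_{xy}}$. We obtain a surjective equivariant map of Lie algebras $\PP \to \s$. Let $\LL \subseteq \PP$ be the inverse image of $L_1$.

Call a graph \textit{balanced} if the number of its edges inside a triple of points has the same parity for all triples. The balanced graphs are the cuts (the complete bipartite graphs between a subset and its complement, including the empty graph) and the complements of cuts. They form a subspace of dimension $d$.

\begin{lemma} \label{lemma scalar}
A graph which acts on $\bar{V}$ as a scalar is balanced. The converse holds if $d$ is even.
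\end{lemma}

\begin{proof}
Suppose that $X$ acts as $\lambda$. Then $X_{xx} + X_{yy} = \langle Xv_{xy}, v_{xy} \rangle = 0$, so the diagonal is constant. Moreover $X_{xy} + X_{xz} + X_{yz} + X_{xx} = \langle Xv_{xy}, v_{xz} \rangle = \lambda$, so $X$ is balanced. If $d$ is even, the complete graph acts as $0$ and the star at any point acts as $1$. These graphs span the balanced graphs.
\end{proof}

Number the points of $\Omega$, and choose lifts $a_i \in V$ of $v_{\{i, i + 1\}}$ with $\langle a_i, a_{i + 1} \rangle = 1$ and $\langle a_i, a_j \rangle = 0$ for $|i - j| \geq 2$. To do so, take a basis $a_1, \dots, a_{2g}$ with this Gram matrix, and for even $d$ put $a_{2g + 1} = -(a_1 + a_3 + \dots + a_{2g - 1})$. The transvections $t_i : u \mapsto u + \langle u, a_i \rangle a_i$ satisfy the braid relations. They define the classical homomorphism $B_d \to \Sp(V)$ from the braid group \cite{AC}, which lifts the standard representation. Linking numbers identify the first homology modulo $2$ of the pure braid group with $\PP$, and the induced map $\PP \to \Gamma(2)/\Gamma(4) = \s$ is the one above.

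\begin{lemma} \label{lemma involution}
Let $\sigma \in H \subseteq S_d$ be an involution, and let $m_\sigma$ be the graph whose edges are the $2$-cycles of $\sigma$. Then $\LL$ contains a graph of the form $Y = m_\sigma + X + \sigma X$ with $X \in \PP$. If $\sigma$ has at least three fixed points, then $Y$ is not balanced.
\end{lemma}

\begin{proof}
Number the points so that $\sigma = (1, 2)(3, 4) \cdots$, and let $t = t_1 t_3 \cdots$ be the corresponding product of commuting transvections. Then $t^2 \equiv 1 + 2m_\sigma \pmod 4$. An element of $G$ above $\sigma$ is congruent modulo $4$ to $(1 + 2X)t$ for some $X$, and its square is congruent to $1 + 2Y$.

The graph $Y$ has no edge between two fixed points. It has an odd number of edges in $\{x, \sigma x, y\}$ whenever $\sigma x \neq x$ and $\sigma y = y$. This proves the last assertion.
\end{proof}

\subsection{A criterion for bounded level}

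Fix $j \geq 1$. We say that a pair $(a, b)$ of nonzero orthogonal vectors of $\bar{V}$ is \textit{$j$-linked} if there are vectors $e, f$, both orthogonal to $a$ and $b$, such that $\langle e, f \rangle = 1$ and $a \wedge e, \, b \wedge f \in L_j$.

\begin{prop} \label{prop criterion}
Let $d \geq 5$, and suppose that $H$ is irreducible on $\bar{V}$. Assume that
\begin{enumerate}
\item the elements $a \wedge b$, for $j$-linked pairs $(a, b)$, span $N_0$;
\item some pair $(a, a)$ is $j$-linked;
\item for some distinct $x, y, z, w$, the pairs $(v_{xy}, v_{zw})$, $(v_{xz}, v_{yw})$, $(v_{yz}, v_{xw})$ are $j$-linked.
\end{enumerate}
Then $G \supseteq \Gamma(2^{2j + 1})$.
\end{prop}

\begin{proof}
For a $j$-linked pair we have $[a \wedge e, b \wedge f] = a \wedge b$. By (1), it follows that $N_0 \subseteq L_{2j} \subseteq L_{2j + 1}$. Let $D$ be the group of elements of $\Gamma(2^{2j + 1})$ with image in $N_0$. It is normal in $\Sp(V)$ and is contained in $G' = G\,\Gamma(2^{2j + 2})$. Note that $G'$ and $G$ have the same $L_{2j + 1}$.

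For $\tilde{a}, \tilde{b} \in V$, write $\tilde{a} \cdot \tilde{b}$ for the map $u \mapsto \langle u, \tilde{a} \rangle \tilde{b} + \langle u, \tilde{b} \rangle \tilde{a}$. Let $(a, b)$ be $j$-linked, and let $\tilde{a}, \tilde{b}$ be any orthogonal lifts of $a, b$, taken equal if $a = b$. We claim that
\begin{equation} \label{eq eichler}
1 - 2^{2j}\, \tilde{a} \cdot \tilde{b} \in G'.
\end{equation}
Since $\tilde{a}$ and $\tilde{b}$ span a direct summand, we can lift $e, f$ to vectors $\tilde{e}, \tilde{f}$ orthogonal to both, with $\langle \tilde{e}, \tilde{f} \rangle = 1$. The maps $\xi = \tilde{a} \cdot \tilde{e}$ and $\eta = \tilde{b} \cdot \tilde{f}$ have square zero, all products of three of them vanish, and $\xi\eta - \eta\xi = -\tilde{a} \cdot \tilde{b}$. So $1 + 2^j \xi$ and $1 + 2^j \eta$ are symplectic, and their commutator is the element in (\ref{eq eichler}). Each of the two is congruent modulo $\Gamma(2^{j + 1})$ to an element of $G$. Because $[\s, N] \subseteq N_0$, replacing them by these elements of $G$ does not change their commutator modulo $D$. This proves the claim.

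Applying (\ref{eq eichler}) to the pair in (2) gives $T_a \in L_{2j + 1}$. By irreducibility, $L_{2j + 1}$ surjects onto $\s/N \cong \bar{V}$.

For the points in (3), let $\tilde{a}, \tilde{b}$ lift $v_{xy}, v_{xz}$, and let $\tilde{r}$ be a lift of $v_{\{x, y, z, w\}}$ orthogonal to both. Then
$$\tilde{a} \cdot (\tilde{a} + \tilde{r}) + \tilde{b} \cdot (\tilde{b} + \tilde{r}) - (\tilde{a} + \tilde{b}) \cdot (\tilde{a} + \tilde{b} + \tilde{r}) = -2\, \tilde{a} \cdot \tilde{b},$$
and (\ref{eq eichler}) applies to each term on the left. Multiplying the three resulting elements, with the last one inverted, modulo $2^{2j + 2}$ gives $\Delta_{xyz} \in L_{2j + 1}$. Hence $L_{2j + 1} \supseteq N$, and so $L_{2j + 1} = \s$. Now apply Lemma \ref{lemma filtration}(b).
\end{proof}

\begin{cor} \label{cor N0}
If $d \geq 7$, $H$ is irreducible and $L_1 \supseteq N_0$, then $G \supseteq \Gamma(8)$.
\end{cor}

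\begin{proof}
Since $g \geq 3$, every pair of nonzero orthogonal vectors is $1$-linked.
\end{proof}

\section{Lifting alternating, Mathieu and linear groups} \label{sec3}

For every group in the list of Theorem \ref{thm main}, the module $\bar{V}$ is absolutely irreducible \cite{Mo}. We use this from now on.

\subsection{Alternating and Mathieu groups}

\begin{prop} \label{prop level 8}
In cases (i) and (ii) we have $n(H) \leq 3$.
\end{prop}

\begin{proof}
The symmetric groups are covered by \cite[Theorem 1.1]{Y}.

Let $H = A_d$ with $d \geq 7$. By Lemma \ref{lemma involution}, $\LL$ contains a graph $Y$ which is not balanced. So there are triples $\{x, y, z\}$ and $\{x, y, w\}$ on which $Y$ has different parities. Equivalently, $Y$ contains an odd number of edges of the $4$-cycle $C$ with edges $xz, xw, yz, yw$. With $\tau_1 = (x, y)$ and $\tau_2 = (z, w)$, this gives $(1 + \tau_1)(1 + \tau_2)Y = C$.

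Choose a $3$-cycle $\gamma$ on three other points and a transposition $\tau$ of two of those points, and put $\epsilon = 1 + \gamma + \gamma^2$. Then $\epsilon C = C$, and $\epsilon\tau = \epsilon$ as operators on $\PP$. Hence
$$C = \epsilon(1 + \tau_1\tau_2 + \tau\tau_1 + \tau\tau_2)Y \in \LL.$$
The image of $C$ is the element (\ref{eq square}), so $L_1 \supseteq N_0$ and Corollary \ref{cor N0} applies.

Let $H = M_{11}$ and $d = 11$. The permutation character on pairs is a sum of irreducible characters of degrees $1$, $10$ and $44$, which remain irreducible modulo $2$ \cite{Atlas, ModAtlas}. The balanced graphs form a submodule of dimension $11$, and $N_0$ is a submodule of dimension $44$. An involution of $M_{11}$ has three fixed points, so $\LL$ contains a graph which is not balanced. Hence $L_1$ has the composition factor of dimension $44$, and therefore contains $N_0$. Again Corollary \ref{cor N0} applies.

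The group $M_{11}$ has only one irreducible module of dimension $10$ in characteristic $2$ \cite{ModAtlas}, so its actions of degrees $11$ and $12$ give conjugate subgroups of $\Sp_{10}(\ff_2)$. Finally, $M_{12}$ contains $M_{11}$.
\end{proof}

\subsection{Projective linear groups}

Let $H = \PSL_m(q)$ act on $\Omega = \mathbb{P}^{m - 1}(\ff_q)$, with $m \geq 3$ and $q$ odd, and let $G$ be a lift of $H$. Lines have even cardinality, and they span $W_0$. Indeed, the sum of the lines through $x$ in a plane is that plane with $x$ removed, so every pair $\{x, y\}$ is a sum of lines. The same holds in the dual space $\Omega^*$, whose points are the hyperplanes of $\Omega$ and whose lines are the pencils.

For a hyperplane $\Pi$, let $F_\Pi$ be the complete graph on $\Omega \smallsetminus \Pi$.

\begin{lemma} \label{lemma L1}
We have $F_\Pi + F_{\Pi'} \in \LL$ for all hyperplanes $\Pi, \Pi'$.
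\end{lemma}

\begin{proof}
Write $\ff_q^m = \Lambda \oplus \Lambda'$ with $\dim \Lambda' = 2$. Let $\sigma$ act as $1$ on $\Lambda$ and as $-1$ on $\Lambda'$. Let $U$ be the group, of odd order, of elements acting trivially on $\Lambda$ and on $\ff_q^m/\Lambda$. For each of the $q + 1$ hyperplanes $\Pi \supset \Lambda$, the set $\Pi \smallsetminus \mathbb{P}(\Lambda)$ is a copy of $\Lambda$ on which $U$ acts by all translations and $\sigma$ acts by $z \mapsto -z$.

The $U$-orbits of edges are of two kinds. An orbit inside one of these affine spaces has the form $\{\{z, z + t\} \ | \ z \in \Lambda\}$. It is stable under $\sigma$ and contains exactly one edge of $m_\sigma$, namely $\{-t/2, t/2\}$. Any other orbit consists of all edges between two distinct $U$-orbits of points. It is stable under $\sigma$ and contains no edge of $m_\sigma$.

Let $Y = m_\sigma + X + \sigma X \in \LL$ be as in Lemma \ref{lemma involution}. The graph $\sum_{u \in U} uY$ is the union of the orbits that meet $Y$ in an odd number of edges, and $X + \sigma X$ meets every orbit in an even number. So $\LL$ contains the union of the complete graphs on the sets $\Pi \smallsetminus \mathbb{P}(\Lambda)$.

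This union equals $\sum_{\Pi \supset \Lambda} F_\Pi$. Indeed, two points outside $\mathbb{P}(\Lambda)$ are both avoided by $q$ members of the pencil if they lie in a common member, and by $q - 1$ members otherwise. The lemma follows, because the pencils span the even subsets of $\Omega^*$.
\end{proof}

Send an even set of hyperplanes to their sum in $W_0$. A hyperplane and the intersection of two distinct hyperplanes have cardinalities of opposite parities, so this map preserves the pairings. It therefore identifies the heart of $\Omega^*$ with $\bar{V}$. For the rest of this subsection, $x, y, z, w$ denote points of $\Omega^*$, the symbols $v_A$ and $\Delta_{xyz}$ refer to $\Omega^*$, and $\overline{xy}$ is the line through $x$ and $y$.

\begin{lemma} \label{lemma L2}
We have $\beta(x, y) := v_{xy} \wedge v_{\overline{xy}} \in L_2$ for all distinct $x, y \in \Omega^*$.
\end{lemma}

\begin{proof}
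Let $a, a' \in W$ be the complements of the hyperplanes $x, y$. They have odd cardinality, and $b = a \cap a'$ has even cardinality $q^{m - 1} - q^{m - 2}$. As a matrix, $F_x = \mathrm{diag}(a) + aa^{\mathsf{T}}$, and similarly for $F_y$. Hence
$$[F_x, F_y] = (a + a')b^{\mathsf{T}} + b(a + a')^{\mathsf{T}}.$$
Here $a + a'$ is the sum of the hyperplanes $x$ and $y$, and $b + a + a'$ is the sum of all hyperplanes in their pencil. So $[F_x, F_y]$ acts on $\bar{V}$ as $\beta(x, y)$.

Put $\beta(x, x) = 0$. By Lemma \ref{lemma L1}, $L_2$ contains the image $\beta(x, y) + \beta(x, z) + \beta(y, z)$ of $[F_x + F_y, F_x + F_z]$. Fix a point $o$, and for an even subset $A \subseteq \Omega^*$ let $\theta(A) \in \s/L_2$ be the class of $\sum_{x \in A} \beta(o, x)$. Then $\theta$ is linear and $\theta(\{x, y\}) = \beta(x, y)$. Splitting a line $\ell$ into pairs gives $\theta(\ell) = v_\ell \wedge v_\ell = 0$. Since lines span the even subsets, $\theta = 0$.
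\end{proof}

\begin{prop} \label{prop level 32}
In case (iii) we have $n(H) \leq 5$.
\end{prop}

\begin{proof}
We may assume that $H = \PSL_m(q)$, and we apply Proposition \ref{prop criterion} to $\Omega^*$ with $j = 2$.

If $x, y, z$ are distinct points of a line $\ell$, then $(v_\ell, v_\ell)$ is $2$-linked by Lemma \ref{lemma L2}, with $e = v_{xy}$ and $f = v_{xz}$. This gives (2). If $x, y, z, w$ are coplanar and no three are collinear, then $(v_{xy}, v_{zw})$ is $2$-linked, with $e = v_{\overline{xy}}$ and $f = v_{\overline{zw}}$. This gives (3).

To prove (1), let $N_1 \subseteq N_0$ be the span of the elements $v_{xy} \wedge v_{zw}$ coming from such quadrangles. By (\ref{eq square}), it suffices to show that $v_{xy} \wedge v_{zw} \in N_1$ for any four distinct points.

Suppose first that they are coplanar and that $z, w \notin \overline{xy}$. In the affine plane obtained by deleting $\overline{xy}$, there are $q - 1 \geq 2$ directions other than $x$ and $y$. We can go from $z$ to $w$ in at most two steps along those directions, so $v_{xy} \wedge v_{zw} \in N_1$.

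If $z \in \overline{xy}$ and $w \notin \overline{xy}$, the same argument applies with the two pairs exchanged. In general, this last case allows us to move $z$ and $w$ onto $\overline{xy} \smallsetminus \{x, y\}$ modulo $N_1$. Two points of that set are joined through any point off the line, again by the last case. This proves (1).
\end{proof}

\section{Lifting to non-open subgroups} \label{sec4}

\subsection{Two constructions}

\begin{lemma} \label{lemma etale}
A subgroup $H \subseteq \Sp(\bar{V})$ has a non-open lift in each of the following cases.

a) $H$ normalizes a subalgebra $\bar{R} \neq \ff_2$ of $\End(\bar{V})$ which is a product of fields and is stable under the adjoint involution $*$.

b) $H$ is not absolutely irreducible.
\end{lemma}

\begin{proof}
For (a), lift $\bar{R}$ to a finite \'etale $\zz_2$-algebra $R$. The automorphisms of $\bar{R}$, including $*$, lift uniquely. Lift $\bar{V}$ to a projective $R$-module $V'$. Call a bilinear form $b$ on $V'$ or $\bar{V}$ \textit{compatible} if $b(ru, w) = b(u, r^*w)$ for all $r$. Compatible forms are traces of sesquilinear forms, so they lift from $\bar{V}$ to $V'$.

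Every compatible alternating form $\omega$ equals $b - b^{\mathsf{T}}$ with $b$ compatible. To see this, treat the minimal $*$-stable factors of $R$ separately. Where $*$ is nontrivial, choose $\theta$ with $\theta + \theta^* = 1$ and take $b(u, w) = \omega(\theta u, w)$. Where $*$ is trivial, $\omega$ is the trace of an alternating $R$-bilinear form, and we take the trace of its upper triangular part.

So the pairing on $\bar{V}$ lifts to a compatible alternating form $\omega$, and we may identify $(V', \omega)$ with $V$. Each $h \in H$ is semilinear for an automorphism of $\bar{R}$ commuting with $*$, so it lifts to a semilinear automorphism $h'$ of $V'$. The pullback of $\omega$ by $h'$ has the form $\omega + 2^j(b - b^{\mathsf{T}})$ with $j \geq 1$ and $b$ compatible. Write $b(u, w) = \omega(zu, w)$ with $z \in \End_R(V')$. Replacing $h'$ by $h'(1 - 2^j z)$ increases $j$, and in the limit $h'$ is symplectic. Thus the normalizer of $R$ in $\Sp(V)$ contains a lift of $H$. This normalizer is not open, because a subgroup of finite index centralizes $R$.

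For (b), if $H$ is irreducible, apply (a) to its commutant. Otherwise a minimal invariant subspace is nondegenerate or totally isotropic. In the first case apply (a) with $\bar{R} = \ff_2 \times \ff_2$. In the second, lift the subspace to a totally isotropic direct summand of $V$. Its stabilizer is not open, and it surjects onto the stabilizer modulo $2$ because parabolic subgroups are smooth.
\end{proof}

\begin{lemma} \label{lemma A6}
The groups $A_5 \subset S_5$ and $A_6 \subset S_6$ have finite lifts.
\end{lemma}

\begin{proof}
It suffices to treat $A_6$. Its double cover $\SL_2(9)$ has a rational-valued symplectic character of degree $4$ whose reduction modulo $2$ is the Brauer character of $\bar{V}$ \cite{Atlas}. As this reduction is absolutely irreducible and rational-valued, the Schur index over $\qq_2$ is $1$ \cite[Theorem IV.9.3]{F}. The invariant $\zz_2$-lattice is unique up to homothety, so a multiple of the invariant alternating form is perfect on it.
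\end{proof}

\subsection{Steinberg modules} \label{sec4.2}

Let $q = 2^k \geq 4$, and let $H$ be doubly transitive with socle $S$ equal to $\SL_2(q)$, $\PSU_3(q)$ or $\mathrm{Sz}(q)$, in degree $q + 1$, $q^3 + 1$ or $q^2 + 1$ respectively. Then $\bar{V}$ is the Steinberg module of $S$. By Steinberg's tensor product theorem \cite{St},
\begin{equation} \label{eq steinberg}
\bar{V} \otimes \ff_q \cong \bigotimes_{t \in \zz/k\zz} E^{(t)},
\end{equation}
where $E^{(t)}$ is the $t$-th Frobenius twist of a symplectic $\ff_q$-space $E$. For $\SL_2(q)$ and $\mathrm{Sz}(q)$, the space $E$ is the natural module, of dimension $2$ or $4$. For $\PSU_3(q)$, it is the $8$-dimensional space of hermitian $3 \times 3$ matrices of trace zero, with the form $\mathrm{tr}(XY)$. In each case $H \subseteq \Aut(S)$ acts on $E$ by semilinear isometries.

Given a free module over a Galois extension of rings, its \textit{tensor induction} is the module of Galois invariants in the tensor product of its conjugates. This construction carries semilinear automorphisms to semilinear automorphisms and bilinear forms to bilinear forms. It is transitive in towers and commutes with reduction modulo $2$.

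By (\ref{eq steinberg}), $\bar{V}$ is the tensor induction of $E$ to $\ff_2$ as an $S$-module. The same is true as an $H$-module with its form, since an absolutely irreducible $\ff_2[S]$-module has at most one extension to $H$ and at most one nonzero invariant bilinear form.

\begin{lemma} \label{lemma odd}
If $k$ has an odd divisor $r \geq 3$, then $H$ has a non-open lift.
\end{lemma}

\begin{proof}
Let $E_r$ be the tensor induction of $E$ to $\ff_{2^r}$. It is a symplectic space, of dimension $e$ say. Lift it to a symplectic module $\tilde{E}_r$ over the unramified extension of $\zz_2$ of degree $r$. The semilinear isometries of $\tilde{E}_r$ surject onto those of $E_r$, and they act on the tensor induction of $\tilde{E}_r$ to $\zz_2$. The induced form there is perfect, and it is alternating because $r$ is odd. We obtain a lift of $H$ of dimension at most $re(e + 1)/2$, which is less than $\dim \Sp(V) = e^r(e^r + 1)/2$.
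\end{proof}

\subsection{The groups outside the list}

\begin{prop} \label{prop necessity}
Let $H$ be as in Theorem \ref{thm main}. If every lift of $H$ is open, then one of (i)--(v) holds.
\end{prop}

\begin{proof}
By Lemma \ref{lemma etale}(b), $H$ is absolutely irreducible. We first show that it is doubly transitive; compare \cite{Kl} and \cite[\S5]{Z2}. The even subsets of an orbit $A \neq \Omega$ with $\#A \geq 2$ give a nonzero submodule of $\bar{V}$, which forces $\#A \geq 2g + 1$. Thus $H$ is transitive.

Each orbit of $H$ on pairs is a regular graph acting as a scalar, so it is balanced by Lemma \ref{lemma scalar}. Hence either $H$ is transitive on pairs, or $H$ preserves a partition of $\Omega$ into two halves $A, A'$. Suppose the latter. If $\#A$ is even, then $v_A$ is a nonzero fixed vector. If $\#A$ is odd, then $\bar{V}$ is the orthogonal sum of the hearts of $A$ and $A'$, and Lemma \ref{lemma etale}(a) applies. So $H$ is transitive on pairs. Its order is even, since a group of odd order has a finite lift by the Schur--Zassenhaus theorem. Therefore $H$ is doubly transitive.

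The doubly transitive groups with absolutely irreducible heart are known, by the classification of finite simple groups and \cite{Mo, IP}; see \cite[Theorem 5.7 and its proof]{Z2}. They are the groups containing $A_d$, the groups in (ii), (iii) and (iv), the groups of \S\ref{sec4.2}, and certain groups of the following two kinds:
\begin{itemize}
\item affine groups of odd degree;
\item triply transitive subgroups of $\PGamL_2(q)$ with $q$ odd and $d = q + 1$.
\end{itemize}
In the affine case, apply Lemma \ref{lemma etale}(a) to the algebra spanned by the translations. In the triply transitive case, $H \cap \mathrm{P\Sigma L}_2(q)$ has index $2$ in $H$ and is not absolutely irreducible. By Clifford theory its commutant is $\ff_4$ or $\ff_2 \times \ff_2$, and Lemma \ref{lemma etale}(a) applies again.

Lemma \ref{lemma A6} excludes $A_5$ and $A_6$. Lemma \ref{lemma odd} excludes the Suzuki groups, and the other groups of \S\ref{sec4.2} unless $k$ is a power of $2$. The groups with socle $\SL_2(4)$ are $A_5$ and $S_5$. What remains is the list (i)--(v).
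\end{proof}

\section{Lifting Steinberg representations of Fermat type} \label{sec5}

\subsection{Lifts of large level}

When $k$ is even, tensor induction from $\ff_q$ produces an orthogonal lattice. We shall perturb it into a symplectic one, keeping track of how many tensor factors are involved at each level.

\begin{prop} \label{prop large level}
Let $H$ be as in \S\ref{sec4.2}, with $k$ even. Then $H$ has a lift with $L_j \neq \s$ for all $j \leq k/3$. In particular, $n(H) > k/3$.
\end{prop}

\begin{proof}
Let $\OO$ be the unramified extension of $\zz_2$ of degree $k$, and let $\tilde{E}$ be a symplectic $\OO$-module lifting $E$. Let $V'$ be its tensor induction to $\zz_2$. The induced form $Q$ on $V'$ is perfect and symmetric, and it reduces to the pairing on $\bar{V}$. Write $*$ for the adjoint with respect to $Q$. The group $\tilde{H}$ of semilinear isometries of $\tilde{E}$ lying above $H$ acts on $V'$ and preserves $Q$.

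We have $\End(V') \otimes \OO = \bigotimes_t \End(\tilde{E}^{(t)})$. The pure tensors with at most $j$ non-scalar factors span a Galois-stable direct summand, which descends to a direct summand $F_j \subseteq \End(V')$. The $F_j$ are stable under $*$ and $\tilde{H}$, and $F_i F_j \subseteq F_{i + j}$. Write $\bar{F}_j$ for the reduction of $F_j$. Let $p \in \End(\tilde{E})$ be the projection onto a Lagrangian along a complementary Lagrangian, so that $p^2 = p$ and $p + p^* = 1$. Let $p_t$ be its conjugate in the $t$-th factor.

\textbf{Step 1:} We show that if $c \in \bar{F}_j$ has the form $z + z^*$ with $z \in \End(\bar{V})$, then $z$ can be chosen in $\bar{F}_{j + 1}$.

We may extend scalars to $\ff_q$ and assume that $j < k$. In $\End(E)$, the span of $1$ and $p$ is a free module over the group algebra of $\langle * \rangle$, so it has a $*$-stable complement $C$. Then $\End(\bar{V}) \otimes \ff_q$ is the direct sum, over subsets $I \subseteq \zz/k\zz$, of the $*$-stable spaces
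$$\Big(\bigotimes_{t \in I} C^{(t)}\Big) \otimes \ff_q[p_t : t \notin I].$$
The component of $\bar{F}_j$ in this space is given by the polynomials of degree at most $j - \#I$. So we may assume that $c$ lies in one summand, with $I \neq \zz/k\zz$. Choose $t \notin I$. Then $c = c^*$ commutes with $p_t$, and $z = p_t c \in \bar{F}_{j + 1}$ satisfies $z + z^* = c$.

\textbf{Step 2:} We construct a symplectic form. Choose $\theta \in \OO$ of trace $1$, with conjugates $\theta_t$, and put
$$u = 1 - 2\sum_t \theta_t p_t \in 1 + 2F_1.$$
Then $u^* = -u$, so $Q(u\,\cdot, \cdot)$ is a perfect alternating form lifting the pairing on $\bar{V}$. We identify $V'$, with this form, with $V$. Thus $\Sp(V)$ consists of the $h$ with $h^* u h = u$.

\textbf{Step 3:} We correct the elements of $\tilde{H}$. For $j \geq 1$ put
$$\mathfrak{a}_j = \sum_{i \geq j} 2^i F_{3i - 1}, \qquad \mathfrak{b}_j = \sum_{i \geq j} 2^i F_{3i - 2}.$$
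Then $\mathfrak{b}_j \subseteq \mathfrak{a}_j$ and $\mathfrak{a}_i \mathfrak{a}_j \subseteq \mathfrak{b}_{i + j}$. So $1 + \mathfrak{a}_1$ is a closed group normalized by $\tilde{H}$.

Suppose that $u'^* = -u'$ and $u' - u \in \mathfrak{b}_j$, and write $u' - u \in 2^j c + \mathfrak{b}_{j + 1}$ with $c \in F_{3j - 2}$. The element $2^{-j}(u' - u)$ is skew for $Q$, so it has the form $z_0 - z_0^*$ with $z_0 \in \End(V')$. By Step 1 there is $z \in F_{3j - 1}$ with $c + z + z^* \in 2F_{3j - 1}$. For $y = 1 + 2^j z \in 1 + \mathfrak{a}_j$ we get
$$y^* u' y - u \equiv 2^j(c + z + z^*) \equiv 0 \pmod{\mathfrak{b}_{j + 1}}.$$
Given $\gamma \in \tilde{H}$, start with $u' = \gamma^* u \gamma \in u + \mathfrak{b}_1$ and iterate. In the limit we find $y \in 1 + \mathfrak{a}_1$ with $\gamma y \in \Sp(V)$. Hence $G = \Sp(V) \cap \tilde{H}(1 + \mathfrak{a}_1)$ is a lift of $H$.

\textbf{Step 4:} We bound $L_j$. An element of $\tilde{H}$ that is trivial on $\bar{V}$ is linear and trivial on $E$, so it acts as $\bigotimes_t (1 + 2z_t) \in 1 + \mathfrak{a}_1$. Thus $G \cap \Gamma(2) \subseteq 1 + \mathfrak{a}_1$. Since $F_{3j - 1}$ is a direct summand, it follows that $L_j \subseteq \bar{F}_{3j - 1}$. On the other hand, $\s \otimes \ff_q$ contains $T_v = \bigotimes_t T_{v_t}$ for every nonzero pure tensor $v = \bigotimes_t v_t$, and this has $k$ non-scalar factors. So $\s \not\subseteq \bar{F}_{k - 1}$, and $L_j \neq \s$ when $3j \leq k$.
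\end{proof}

\subsection{Openness}

Let $S$ be the socle of a group in case (iv) or (v), and write $\ff = \bar{\ff}_2$. We use the following standard facts \cite{Atlas, ModAtlas, KL, St}.
\begin{itemize}
\item Proper subgroups of $S$ have index at least $d$.
\item The group $\PSL_2(11)$ has no nontrivial projective representation of dimension $2$ over $\ff$.
\item In case (v), the Schur multiplier of $S$ is trivial. The irreducible $\ff[S]$-modules are the products $\bigotimes_{t = 0}^{k - 1} L_t^{(t)}$, and these are pairwise non-isomorphic. Here each $L_t$ is trivial or $E$, or, for $\PSU_3(q) = \mathrm{SU}_3(q)$, the natural $3$-dimensional module or its dual. (In this subsection $L_t$ always denotes such a factor.)
\end{itemize}
In case (v), an irreducible module of $2$-power dimension is therefore of the form $E_I = \bigotimes_{t \in I} E^{(t)}$ with $I \subseteq \zz/k\zz$. The same holds for a self-dual irreducible module.

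\begin{prop} \label{prop open}
Every lift of $S$ is open.
\end{prop}

By Zorn's lemma and compactness, every lift contains a minimal one. For the rest of this section, $G$ is a minimal lift of $S$, and $\g \subseteq \mathfrak{sp}(V \otimes \qq_2)$ is its Lie algebra. By minimality, proper open subgroups of $G$ have index at least $d$, and $G$ has no nontrivial finite abelian quotient.

\begin{lemma} \label{lemma simple}
The algebra $\g$ is absolutely simple and not of type $\mathsf{A}_1$, and $V \otimes \qq_2$ is an absolutely irreducible $\g$-module.
\end{lemma}

\begin{proof}
Let $K/\qq_2$ be finite, and let $R \subseteq \End(V \otimes K)$ be a $G$-stable subalgebra containing $1$. As in \cite{Z1}, intersect $R$ with $\End(V \otimes \OO_K)$, reduce, and extend scalars. This gives an $S$-stable subalgebra $\bar{R} \subseteq \End(\bar{V} \otimes \ff)$ of the same dimension. Its radical is zero by irreducibility. It has fewer than $d$ simple factors, so $S$ fixes each of them and there is only one. Thus $\bar{R}$ is a matrix algebra. In particular, if $R$ is commutative then $R = K$.

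Suppose that $G$ is finite. Then $G \cap \Gamma(2)$ is abelian, because $\Gamma(4)$ is torsion-free, and so it lies in $\{\pm 1\}$. In case (v), the extension splits and $S$ acts on $V$. The Steinberg module is projective and so lifts uniquely. Hence $V$ is the lattice of vectors of sum zero in $\zz_2^\Omega$, which is absolutely irreducible and orthogonal, a contradiction. In case (iv), $V$ affords an irreducible symplectic character of $\SL_2(11)$ of degree $10$, with value $1$ on elements of order $3$. Both such characters have field of values $\qq(\sqrt{3})$ \cite{Atlas}, which does not embed in $\qq_2$. So $\g \neq 0$.

By Clifford's theorem $V \otimes \qq_2$ is a semisimple $\g$-module, so $\g$ is reductive. Its center generates a commutative $G$-stable algebra, and hence is zero. Choose a finite Galois extension $K/\qq_2$ splitting $\g$, and write $\g \otimes K = \g_1 \oplus \dots \oplus \g_r$ with simple factors. Since $r < d$, the group $G$ stabilizes each $\g_i$.

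Let $R_i$ be the algebra generated by $\g_i$, and let $R_0$ be the commutant of $\g$. The centers of these algebras consist of scalars. So $V \otimes K = V_0 \otimes V_1 \otimes \dots \otimes V_r$ with $R_i = \End(V_i)$, where $V_i$ is an irreducible $\g_i$-module for $i \geq 1$. The commuting matrix algebras $\bar{R}_i$ give a decomposition $\bar{V} \otimes \ff = \bigotimes_i \bar{V}_i$ into irreducible projective representations of $S$, with $\dim \bar{V}_i = \dim V_i$. In case (iv), no factor has dimension $2$, so $r = 1$ and $\dim V_0 = 1$.

In case (v), we have $\bar{V}_i = E_{I_i}$. The sets $I_i$ are disjoint, because $E \otimes E$ is reducible, and they cover $\zz/k\zz$ by dimension. Let $\tau \in \Gal(K/\qq_2)$ induce the Frobenius automorphism on the residue field. It fixes $R_0$ and permutes $R_1, \dots, R_r$, and $I_{\tau(i)} = I_i + 1$. As $I_1$ is nonempty, it follows that $I_0 = \varnothing$ and that $\tau$ permutes $1, \dots, r$ transitively. Thus $r$ divides $k$. The self-dual modules $V_1, \dots, V_r$ are Galois conjugate, so they are all orthogonal or all symplectic. Their tensor product is symplectic, so $r$ is odd. Since $k$ is a power of $2$, we get $r = 1$.

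Finally, if $\dim \g = 3$, then the reduction of $\g \cap \End(V)$ is a $3$-dimensional $\ff_2[S]$-submodule of $\End(\bar{V})$. The action on it is trivial since $\#S > \#\mathrm{GL}_3(\ff_2)$. This contradicts Schur's lemma.
\end{proof}

Let $X$ be the simply connected $\qq_2$-group with Lie algebra $\g$, and let $Z$ be its center. By minimality, $G$ acts on $\g$ by inner automorphisms, and the resulting map $G \to X^{\mathrm{ad}}(\qq_2) \to H^1(\qq_2, Z)$ is trivial. Let $\tilde{G} \subseteq X(\qq_2)$ be the inverse image of the image of $G$ in $X^{\mathrm{ad}}(\qq_2)$. It is compact, and by Schur's lemma its image in $\Sp(V)$ agrees with $G$ up to sign. It remains to prove that $X = \Sp(V \otimes \qq_2)$.

\begin{proof}[Proof of Proposition \ref{prop open} for $\PSL_2(11)$ and $\SL_2(q)$]
The group $S$ contains a $d$-cycle. It lifts to an element of $\tilde{G}$ with distinct eigenvalues on $V$. This element lies in a maximal torus, so all weight spaces of $X$ on $V$ have dimension $1$.

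Such representations are listed in \cite[Theorem 4.6.3]{Ho}. Apart from type $\mathsf{A}_1$ and the natural module of the symplectic group, the symplectic ones are:
\begin{itemize}
\item $\Lambda^r$ for $\mathsf{A}_{2r - 1}$ with $r \geq 3$ odd, of dimension $\binom{2r}{r}$;
\item a module of dimension $14$ for $\mathsf{C}_3$, and one of dimension $56$ for $\mathsf{E}_7$;
\item the spin module of $\mathsf{B}_r$ with $r \equiv 1, 2 \pmod 4$ and the half-spin modules of $\mathsf{D}_{r + 1}$ with $r \equiv 1 \pmod 4$, all of dimension $2^r$.
\end{itemize}
The rank of $V$ is $10$, or $2^k$ with $4 \mid k$, so none of these occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop open} for $\PSU_3(q)$]
Here $V$ has rank $8^k$ with $k \geq 2$. Since $V$ is symplectic, $X$ has type $\mathsf{A}$, $\mathsf{B}$, $\mathsf{C}$, $\mathsf{D}$ or $\mathsf{E}_7$, and not type $\mathsf{D}_4$.

\textbf{Step 1:} We exclude $\mathsf{E}_7$. By Zsigmondy's theorem, there is a prime $p$ dividing $q^3 + 1$ modulo which $2$ has order $6k$. An element of $\tilde{G}$ of order $p$ lies in a maximal $\qq_2$-torus. The splitting field of this torus contains $\qq_2(\zeta_p)$, which is cyclic of degree $6k$. So the automorphism group $\{\pm 1\} \times \Sp_6(\ff_2)$ of the root system has an element of order divisible by $6k$. It has no element of order $24$, so $k = 2$. But $\mathsf{E}_7$ has no irreducible representation of dimension $64$.

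\textbf{Step 2:} We reduce modulo $2$. By \cite[Proposition 8]{Se} (see also \cite[Lemma 2.4]{La}), there are a finite extension $K/\qq_2$ and a split semisimple model $\mathcal{X}$ of $X$ over $\OO_K$ with $\tilde{G} \subseteq \mathcal{X}(\OO_K)$. An $\mathcal{X}$-stable lattice in $V \otimes K$ is $G$-stable, and hence homothetic to $V \otimes \OO_K$. So $Y = \mathcal{X}_\ff$ acts on $\bar{V} \otimes \ff$, with the same weights as $X$ has on $V$.

The image of $\tilde{G}$ in $Y(\ff)$ is a central extension of $S$, so its derived group is a copy of $S$. This copy lies in no proper parabolic subgroup of $Y$, since the fixed space of the unipotent radical would be a nonzero proper $S$-submodule.

Let $M$ be the natural module of $Y$. It has dimension $m$ in type $\mathsf{A}_{m - 1}$ and $2m$ in types $\mathsf{B}_m$, $\mathsf{C}_m$, $\mathsf{D}_m$; in type $\mathsf{B}_m$ we have divided by the radical. The map from $Y$ to $\SL(M)$, $\Sp(M)$ or $\mathrm{SO}(M)$, as appropriate, is an isogeny which is bijective on $\ff$-points.

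In characteristic $0$, the sum of the natural module and its dual is isomorphic to its Galois conjugates. Hence the elements of $\tilde{G}$ have characteristic polynomials over $\zz_2$ on it. So the composition factors of $S$ on $M \oplus M^*$ are permuted by Frobenius twisting. It follows that
\begin{equation} \label{eq support}
\text{for every } t, \text{ some composition factor of } M \text{ has } L_t \text{ nontrivial}.
\end{equation}

\textbf{Step 3:} We extend the embedding of $S$. Embed $S$ in $\mathbf{S} = \SL_3(\ff)^k$ by its first $k$ Frobenius twists. An irreducible module $\bigotimes_t L_t^{(t)}$ extends to $\mathbf{S}$ as the external tensor product of the $L_t$.

In type $\mathsf{A}$, the module $M$ is irreducible for $S$, so it extends to $\mathbf{S}$.

In the other types, suppose first that $S$ stabilizes no nonzero totally isotropic subspace of $M$. This is automatic in types $\mathsf{B}$ and $\mathsf{C}$. Then $M$ is an orthogonal sum of nontrivial self-dual irreducible modules, that is, of modules $E_I$ with $I \neq \varnothing$. These extend to $\mathbf{S}$, and each carries an $\mathbf{S}$-invariant nondegenerate quadratic form: $E$ does, and so does any tensor product of two symplectic spaces in characteristic $2$. Up to scalars, this form and its polarization are the only $S$-invariant quadratic and bilinear forms on $E_I$. So $\mathbf{S}$ preserves the forms on $M$.

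Otherwise we are in type $\mathsf{D}$. The singular vectors of a totally isotropic subspace form a subspace of codimension at most $1$, and $S$ stabilizes no nonzero totally singular subspace. So every nonzero $S$-stable totally isotropic subspace is spanned by a nonsingular vector $w$, which $S$ fixes. The stabilizer of $w$ in $\mathrm{SO}(M)$ maps to $\Sp(w^\perp/w)$ by a bijective isogeny, and the previous paragraph applies to $w^\perp/w$.

In all cases we obtain a homomorphism $\mathbf{S} \to Y(\ff)$ extending $S \to Y(\ff)$, which becomes a morphism after composing with a power of Frobenius. The group $\mathbf{S}$ is irreducible on $\bar{V} \otimes \ff$, so this module is an external tensor product of $k$ irreducible $\SL_3$-modules of $2$-power dimension. By (\ref{eq support}) none of them is trivial, so each has dimension at least $8$. The total dimension is $8^k$, so each is a Frobenius twist of $E$.

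\textbf{Step 4:} We compare weights. The cocharacter $\mathrm{diag}(s^2, s^{-1}, s^{-1})$ of the first factor of $\mathbf{S}$ has weights $3, 3, 0, 0, 0, 0, -3, -3$ on $E$. It gives a rational cocharacter $\mu$ of $Y$ whose set of weights on $V$ is $\{0, \pm c\}$ for some $c > 0$. We read off $\mu$ from its weights on $M$. After rescaling and conjugating, it is dominant and has the following standard coordinates:
\begin{itemize}
\item in type $\mathsf{A}_{m - 1}$, either $(1^{m/3}, 0^{2m/3})$ modulo constants with $m \geq 9$, or $(1^{m/4}, 0^{m/2}, (-1)^{m/4})$ with $m \geq 24$;
\item in types $\mathsf{B}_m$, $\mathsf{C}_m$, $\mathsf{D}_m$, the vector $(1^a, 0^{m - a})$ with $a \geq 2$ and $m - a \geq 2$.
\end{itemize}
Here exponents denote repetition, and the bounds on $m$ follow from (\ref{eq support}). In each case the values of the roots on $\mu$ generate $\zz$. The differences of the weights of $V$ generate the root lattice, so $c = 1$. Thus the highest weight $\lambda = (\lambda_1, \dots, \lambda_m)$ of $V$ satisfies $\langle \lambda, \mu \rangle = 1$.

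In type $\mathsf{A}$, normalize $\lambda$ to have sum zero. Self-duality gives $\lambda_i = -\lambda_{m + 1 - i}$, so the $\lambda_i$ are all integers or all halves of odd integers. We have $\lambda_1 + \lambda_2 + \lambda_3 \leq \langle \lambda, \mu \rangle = 1$, so $\lambda = (1, 0, \dots, 0, -1)$. This is the adjoint representation, which is orthogonal, a contradiction.

In the other types, $\lambda_1 + \dots + \lambda_a = 1$. If the $\lambda_i$ are halves of odd integers, the Weyl orbit of $\lambda$ has at least $2^{m - 1}$ elements. But $2m \geq 8k$ by (\ref{eq support}), and $2^{4k - 1} > 8^k$. So the $\lambda_i$ are integers, and $\lambda = (1, 0, \dots, 0)$. The natural module is symplectic only in type $\mathsf{C}$, and therefore $X = \Sp(V \otimes \qq_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(a),(b)]
Combine Lemma \ref{lemma filtration}(c) with Propositions \ref{prop level 8}, \ref{prop level 32}, \ref{prop necessity}, \ref{prop large level} and \ref{prop open}.
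\end{proof}

\section{Lifting to $\zz/4\zz$} \label{sec6}

By \S\ref{sec2.2}, a quotient of $B_d$ is an extension of $S_d$ by $\PP$. Let $c \in H^2(S_d, \PP)$ be its class. Its image in $H^2(S_d, \s)$ is the class of the extension pulled back from $\Sp(V/4V)$. So if $M \subsetneq \PP$ is an $H$-submodule containing the kernel of $\PP \to \s$, and $c$ vanishes in $H^2(H, \PP/M)$, then $H$ has a lift with $\LL = M$. In that case $n(H) > 1$.

\begin{lemma} \label{lemma even}
If $d$ is odd or $H \subseteq A_d$, then $n(H) > 1$.
\end{lemma}

\begin{proof}
The surjection $\PP \to \s/N \cong \bar{V}$ factors through the boundary map $\partial : \PP \to W_0$. It suffices to show that $\partial c$ vanishes on $H$.

By Shapiro's lemma, $H^2(S_d, W) = H^2(S_{d - 1}, \ff_2)$. The image of $c$ in this group is obtained by restricting to the braids which return a given strand to its starting point, and pushing out along the total linking number of that strand with the others. This linking number is a homomorphism on the group of all such braids, so the image of $c$ is zero.

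If $d$ is odd, then $W_0$ is a direct summand of $W$, and so $\partial c = 0$. In general, $\partial c$ comes from $H^1(S_d, W/W_0) = H^1(S_d, \ff_2)$, which restricts to zero on $A_d$.
\end{proof}

\begin{lemma} \label{lemma linear}
In case (iii) we have $n(H) > 1$.
\end{lemma}

\begin{proof}
We may assume that $H = \PGamL_m(q)$. The stabilizer $H_\ell$ of a line $\ell$ acts on $\ell$ through $\PGamL_2(q)$. On the heart of $\ell$, this group has a non-open lift. This follows from Proposition \ref{prop necessity} if $q \geq 5$, and from Lemma \ref{lemma etale}(a) with $\bar{R} = \ff_4$ if $q = 3$. We may assume that the lift contains $-1$.

Let $\PP_\ell$ be the space of graphs on $\ell$, and let $M_\ell \subseteq \PP_\ell$ be the module $\LL$ of this lift. It is proper by Lemma \ref{lemma filtration}(b), and it contains the balanced graphs by Lemma \ref{lemma scalar}. The class $c_\ell$ of the braid group on $\ell$ vanishes in $H^2(H_\ell, \PP_\ell/M_\ell)$.

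Each edge lies on exactly one line, so $\PP$ is induced from the $H_\ell$-module $\PP_\ell$. Let $M \subsetneq \PP$ be the submodule induced from $M_\ell$. It contains all balanced graphs, and hence the kernel of $\PP \to \s$. Forgetting the strands outside $\ell$ shows that Shapiro's isomorphism carries $c|_H$ to $c_\ell$. So $c$ vanishes in $H^2(H, \PP/M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(c)]
If $n(H) = 1$, then $H$ is in the list of part (a). Lemmas \ref{lemma even} and \ref{lemma linear} exclude every group in that list except $S_d$ with $d$ even. The converse is \cite[Theorem 1.1(a)]{Y}.
\end{proof}

\end{document}
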